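# When are the t and F tests conservative under heavy-tailed errors?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the size of the classical t and F tests in a linear model whose errors follow an arbitrary scale mixture of normal distributions. We give a condition on the design under which, at each small level and for all sufficiently large samples, the size is at most nominal simultaneously for every mixing distribution. The condition is necessary apart from boundary cases. In a one-way layout it requires every group to hold more than $(3-\sqrt3)/6\approx21.1\%$ of the observations, so it holds for up to four equal groups and fails for five. For balanced two-level contrasts, including the pooled two-sample t test, we cover every level below $0.0833$, and this range is sharp. The required sample size is not made explicit.

## 1 Introduction

The t and F tests are routinely applied to heavy-tailed data. It is commonly believed that heavy tails cost power but leave the tests conservative. This belief has been proved for the one-sample problem. To our knowledge it has remained unproved for the pooled two-sample test, the analysis of variance and regression. In this paper, we identify the designs for which it is correct at small levels and large sample sizes.

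Scale mixtures of normal (SMN) distributions (Andrews and Mallows, 1974) are a standard model for heavy tails. They include the Student, Laplace, logistic, symmetric stable and contaminated-normal distributions. Following Efron (1969), Benjamini (1983) asked whether the one-sample t test is conservative for long-tailed parents, and obtained partial results. Bakirov (1989) and Bakirov and Székely (2006) proved that it is conservative for all SMN distributions at two-sided levels up to $0.083$.

Less is known for other designs. Box and Watson (1962) showed by moment approximations that the effect of non-normality on the F test depends on the product of the kurtosis of the errors and a kurtosis measure of the design. Such approximations need moments and are not uniform in the error distribution. Bakirov (1998) and Ibragimov and Müller (2016) treated two samples with arbitrary variances, using Welch's statistic and reduced degrees of freedom. For two groups of size $n$ they use $n-1$ degrees of freedom, whereas the usual test uses $2n-2$.

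We keep the usual statistic and the usual critical value. Our bounds have no remainder term, and they require no moments of the errors. They also show that the Box–Watson kurtosis does not decide the question. For five equal groups it predicts a conservative test, but the test is liberal at small levels for suitable contaminated-normal errors.

Section 2 defines the model, and Section 3 illustrates the results with the one-way layout. Section 4 states the general theorems. Section 5 discusses what remains open. All proofs are in the supplementary materials at the end of the paper.

## 2 Model

### 2.1 The normal linear model

Consider $y=X\beta+\varepsilon$, where $X$ is an $N\times k$ matrix of rank $k$, and a linear hypothesis of dimension $d$. Let $U=(U_1,U_0)$ be an orthonormal basis of the column space of $X$, with the $k-d$ columns of $U_0$ spanning the null model. Put $Q=I-UU^\top$. Under the hypothesis, the level-$\alpha$ F test rejects when
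$$\|U_1^\top\varepsilon\|^2>\tau\|Q\varepsilon\|^2,\qquad \tau=\frac{d\,F_{d,N-k,\alpha}}{N-k}.$$
For $d=1$ this is the two-sided t test.

Write $f_d$ and $\bar F_d$ for the density and upper tail of $\chi^2_d$, and define $x$ by $\bar F_d(x)=\alpha$. Then $N\tau\to x$. We call the rows $v_1,\dots,v_N$ of $\sqrt N\,U_1$ the *design scores*. They satisfy $N^{-1}\sum v_iv_i^\top=I_d$.

### 2.2 The heavy-tailed linear model

Suppose that
$$\varepsilon_i=\sigma_iZ_i,\qquad i=1,\dots,N,\tag{1}$$
where the $Z_i$ are independent standard normal variables. The latent scales $(\sigma_1,\dots,\sigma_N)$ are nonnegative, not all zero, exchangeable and independent of the $Z_i$.

Independent, identically distributed (i.i.d.) scales give i.i.d. SMN errors. Model (1) also covers a completely randomized experiment whose units have fixed, arbitrary variances. If all scales are equal, the size of the test is exactly $\alpha$.

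## 3 An illustrative example: the one-way layout

Consider the test of equality of $k\ge2$ group means, where the fraction of observations in group $j$ tends to $p_j>0$. The case $k=2$ is the pooled two-sample t test. Put
$$p_*=\frac{3-\sqrt3}{6}=0.2113\ldots,\qquad \alpha_*=\bar F_1(3)=0.0832\ldots$$

**Corollary 1.**

(i) *If $\min p_j>p_*$, there is $\alpha_0>0$ with the following property. For each $\alpha\le\alpha_0$ and all sufficiently large $N$, the size is at most $\alpha$ under every model (1).*

(ii) *If $\min p_j<p_*$, then for each sufficiently small $\alpha$ and all sufficiently large $N$, some i.i.d. contaminated-normal errors give a size greater than $\alpha$.*

(iii) *If $k=2$ and $p_1=p_2$, the conclusion of (i) holds for every $\alpha<\alpha_*$. It fails for every $\alpha>\alpha_*$.*

The threshold comes from the kurtosis $\kappa(p)=1/\{p(1-p)\}-3$ of a standardized group indicator, which equals 3 at $p=p_*$.

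| Two groups | Equal groups | $\kappa(\min p_j)$ | Conservative at small levels for large $N$ |
|---|---|---|---|
| 1:1 | 2 | 1 | yes |
| 2:1 | 3 | 3/2 | yes |
| 3:1 | 4 | 7/3 | yes |
| 4:1 | 5 | 13/4 | no |

The required sample size must depend on $\alpha$. To see this, take two groups of size $n\ge2$, and assign $n$ scales equal to 1 and $n$ equal to 0 at random. With positive probability all the zeros fall in one group. The statistic then has the $t_{n-1}$ distribution, whose tail is of larger order than that of $t_{2n-2}$.

## 4 Size of the tests

### 4.1 Main results

For a random vector $V$, a unit vector $\theta$ and $0\le a<1$, define
$$M(\theta,a)=\sqrt{1-a}\;\mathrm E\exp\{a(\theta^\top V)^2/2\}.$$
This equals 1 when $V$ is standard normal. With $a=\lambda^2/(1+\lambda^2)$ it equals $\mathrm E\exp(\lambda Z\theta^\top V-\lambda^2Z^2/2)$, an exponential moment of the kind used for self-normalized sums (de la Peña, Klass and Lai, 2004). We use two conditions.

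**(C1)** The dimensions $k$ and $d$ are fixed, every row of $\sqrt N\,U$ has norm at most $K$, and the empirical distribution of the design scores converges weakly to the law of a vector $V$.

**(C2)** For every unit vector $\theta$, we have $\mathrm E(\theta^\top V)^4<3$ and $M(\theta,a)<1$ for $0<a<1$.

Under (C1), $K\ge1$, $\|V\|\le K$ and $\mathrm EVV^\top=I_d$.

**Theorem 1.** *Assume (C1).*

(i) *Under (C2), there is $\alpha_0>0$ such that each $\alpha\le\alpha_0$ has an $N_0$ with the following property. For $N\ge N_0$ and every model (1), the size is at most $\alpha$. Equality holds only if $\sigma_1=\dots=\sigma_N$ almost surely.*

(ii) *Suppose that $M(\theta,a)>1$ for some $\theta$ and $a$. Then for each sufficiently small $\alpha$ and all sufficiently large $N$, some i.i.d. contaminated-normal errors give a size greater than $\alpha$.*

**Theorem 2.** *Assume (C1) with $d=1$ and $V^2=1$. The conclusion of Theorem 1(i) holds for every $\alpha<\alpha_*$. If $\alpha>\alpha_*$ and the $\sigma_i^2$ are i.i.d. uniform on $\{1,2\}$, the size exceeds $\alpha$ for all sufficiently large $N$.*

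Theorem 2 covers the 5% and 1% tests of a balanced treatment contrast, also after adjustment for asymptotically orthogonal bounded covariates.

The proofs condition on the unordered set of latent scales. By scale invariance, we may then fix variances $s_1\ge\dots\ge s_N\ge0$ with mean 1 and assign them by a uniform random permutation. Let $\pi_N(s)$ be the resulting rejection probability, and put
$$h=N^{-2}\sum_i(s_i-1)^2 .$$
We treat $h\to0$ and $h\not\to0$ separately.

### 4.2 No dominant scale

**Proposition 1.** *Assume (C1) and fix $\alpha$. As $N\to\infty$ and $h\downarrow0$,*
$$\frac{\pi_N(s)-\alpha}{h}\longrightarrow\frac34\{\mathrm E\|V\|^4-d(d+2)\}\,f_{d+4}(x)\Big(1-\frac{d+2}{x}\Big).$$

The coefficient is the familiar kurtosis correction. What we need is that the error is $o(h)$, however small $h$ is relative to $1/N$.

### 4.3 Dominant scales

Let $w_0\ge0$, and let $w_1\ge w_2\ge\dots\ge0$ be summable. Take independent copies $V_i$ of $V$, standard normal $Z_i$, and $\zeta\sim N_d(0,I)$, all independent. Define
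$$S=\sqrt{w_0}\,\zeta+\sum_{i\ge1}\sqrt{w_i}\,Z_iV_i,\qquad R^2=w_0+\sum_{i\ge1}w_iZ_i^2,\qquad \Pi_x(w)=\mathrm P(\|S\|^2\ge xR^2).$$
The probability $\Pi_x(w)$ is unchanged when $w$ is multiplied by a positive constant.

**Proposition 2.** *Assume (C1). Suppose that $s_i/N\to w_i$ for each $i\ge1$, and put $w_0=1-\sum_{i\ge1}w_i$. Then $h\to\sum_{i\ge1}w_i^2$ and $\limsup\pi_N(s)\le\Pi_x(w)$. If $w_0>0$, then $\pi_N(s)\to\Pi_x(w)$.*

**Proposition 3.** *Under (C2), there is $x_0$ such that $\Pi_x(w)<\bar F_d(x)$ for all $x\ge x_0$ and all $w$ with $w_1>0$.*

**Proposition 4.** *If $d=1$ and $V^2=1$, then $\Pi_x(w)<\bar F_1(x)$ for all $x>3$ and all $w$ with $w_1>0$.*

Without strictness, Proposition 4 is a limiting case of the Bakirov–Székely inequality. We need the strict form and give a direct proof.

## 5 Concluding remarks and discussion

The scale-mixture structure reduces the question to Gaussian quadratic forms with a randomly arranged diagonal. When no scale dominates, the design acts through $\mathrm E\|V\|^4$, which is an average over directions. When a few scales dominate, the worst direction matters. For five equal groups $\mathrm E\|V\|^4=16<24=d(d+2)$, but the direction that isolates one group has kurtosis $13/4$.

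Our results fall short of a complete answer in three respects. We have no numerical value for $N_0$, so no particular small sample is covered. Outside Theorem 2 we have no numerical value for $\alpha_0$, so we do not claim validity at 5% for unequal groups or for three or four groups. Boundary designs, such as $\min p_j=p_*$, are not decided.

## Supplementary materials

Below, $C$ and $c$ denote positive constants whose values may change.

### S1 An inversion formula

Let $Y=\sum_j\lambda_jZ_j^2-w_0$ be not identically zero, with $\sum|\lambda_j|<\infty$, finitely many positive $\lambda_j$, and $w_0\ge0$. Put
$$\varphi(s)=\mathrm Ee^{sY/2}=e^{-sw_0/2}\prod_j(1-s\lambda_j)^{-1/2}.$$
Suppose that $s_0>0$ and $s_0\lambda_j<1$ for all $j$. Then
$$\mathrm P(Y\ge0)=\frac1{2\pi i}\int_\Gamma\varphi(s)\frac{ds}{s},\qquad \Gamma=\{s_0+re^{\pm i\pi/4}:r\ge0\},\tag{2}$$
with $\Gamma$ oriented upwards. This is Laplace inversion on $\operatorname{Re}s=s_0$ (compare Imhof, 1961). The contour can be bent because $\varphi$ is analytic and $O(|s|^{-1/2})$ between that line and $\Gamma$. If all $\lambda_j$ vanish, both sides are zero.

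Suppose the matrix of the quadratic form is $B-W$, where $B\succeq0$ has rank at most $m$ and $W$ is diagonal with entries $W_1\ge W_2\ge\dots\ge0$. By Weyl's inequalities there are at most $m$ positive eigenvalues, and for $\operatorname{Re}s>0$,
$$|\varphi(s)|\le e^{-w_0\operatorname{Re}s/2}\prod_{\lambda_j>0}|1-s\lambda_j|^{-1/2}\prod_{l>m}(1+W_l\operatorname{Re}s)^{-1/2}.\tag{3}$$

### S2 Proof of Proposition 1

Let $\Sigma=I+E$ be the diagonal matrix of permuted variances. The entries $e_i$ of $E$ satisfy $\sum e_i=0$, $\sum e_i^2=N^2h$ and $|e_i|\le N\sqrt h$.

Put $H=U_1U_1^\top-\tau Q$. Given the permutation, $Y=\varepsilon^\top H\varepsilon$ has transform $\varphi(u)=\det(I-uH\Sigma)^{-1/2}$. For equal variances the transform is
$$\varphi_0(u)=(1-u)^{-d/2}(1+u\tau)^{-(N-k)/2}.$$

The positive eigenvalues of $H\Sigma$ are at most $\operatorname{tr}(U_1^\top\Sigma U_1)\le K^2$. We can therefore use (2) with vertex $1/(2K^2)$ for every permutation, and the first product in (3) is bounded on $\Gamma$.

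Apply (3) with $W_l=\tau s_l$ and $m=k$. Since $\tau s_1\to0$, eventually $W_1\le x/40$ and $\sum_{l>k}W_l\ge x/2$. Concavity of the logarithm then gives
$$|\varphi(u)|+|\varphi_0(u)|\le C|u|^{-10}\quad\text{on }\Gamma.\tag{4}$$

Set
$$\rho_1=\frac u{1-u},\qquad\rho=\frac{u\tau}{1+u\tau},\qquad D=\operatorname{diag}\{(\rho_1+\rho)I_d,\ \rho I_{k-d}\}.$$
Then $(I-uH)^{-1}uH=-\rho I+UDU^\top$, and hence
$$(\varphi_0/\varphi)^2=\det(I+\rho E)\,\det\{I_k-DU^\top E(I+\rho E)^{-1}U\}.$$

Put $T=U^\top EU$, $T_2=N^{-1}U^\top E^2U$ and $\delta^2=h+\|T\|^2$. We have
$$|\rho|\le C|u|/N,\qquad\|D\|\le C|u|,\qquad\|T_2\|\le K^2h,\qquad\sum|e_i|^3\le N^3h^{3/2}.$$
For $|u|\delta\le c$, expansion of the two determinants gives
$$\varphi=\varphi_0\Big\{1+\tfrac12\operatorname{tr}DT+\tfrac14\rho^2N^2h-\tfrac12N\rho\operatorname{tr}DT_2+\tfrac14\operatorname{tr}(DT)^2+\tfrac18(\operatorname{tr}DT)^2\Big\}+O(|u|^{-7}\delta^3).\tag{5}$$
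By (4), the same remainder bound holds when $|u|\delta>c$.

Now average over the permutation. We have $\mathrm ET=0$ and $\mathrm ET_2=hI_k$ exactly. For any arrays $f$ and $g$, the sums $\sum e_if_i$ and $\sum e_ig_i$ have covariance
$$\frac{N^2h}{N-1}\sum_i(f_i-\bar f)(g_i-\bar g).$$
Write $\kappa_4=\mathrm E\|V\|^4$, and let $T_1$ be the leading $d\times d$ block of $T$. It follows that
$$\mathrm E\operatorname{tr}T_1^2/h\to\kappa_4-d,\qquad \mathrm E(\operatorname{tr}T_1)^2/h\to\kappa_4-d^2 .$$

Since $\sum e_i=0$, each sum over distinct indices arising in a fourth moment is a fixed linear combination of $(\sum e_i^2)^2$ and $\sum e_i^4$. Products of two entries of $U$ are at most $K^2/N$ in absolute value. Thus $\mathrm E\|T\|^4\le Ch^2$ and $\mathrm E\delta^3\le Ch^{3/2}$.

Put $\psi(u)=(1-u)^{-d/2}e^{-ux/2}$. By (2), (5) and dominated convergence,
$$\frac{\pi_N(s)-\alpha}{h}\to\frac1{2\pi i}\int_\Gamma\psi(u)\Big\{\frac{u^2x^2}4-\frac{dux\rho_1}2+\frac{3\kappa_4-2d-d^2}{8}\rho_1^2\Big\}\frac{du}u .$$
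When $\kappa_4=d(d+2)$ the integrand is $u\psi''(u)$, whose integral is zero. The limit is therefore
$$\frac38\{\kappa_4-d(d+2)\}\,\frac1{2\pi i}\int_\Gamma u(1-u)^{-(d+4)/2}e^{-ux/2}\,du .$$
Differentiating (2) twice in $x$ shows that the last factor equals
$$4\bar F_{d+4}''(x)=2f_{d+4}(x)\{1-(d+2)/x\}.\qquad\blacksquare$$

### S3 Proof of Proposition 2

We have $h=\sum(s_i/N)^2-1/N$ and $s_J/N\le1/J$. This gives the first claim.

Let $j(i)$ be the unit that receives the variance $s_i$. After relabelling the normal variables,
$$U_1^\top\varepsilon=\sum_i(s_i/N)^{1/2}Z_iv_{j(i)},\qquad \|\varepsilon\|^2/N=\sum_i(s_i/N)Z_i^2 .$$
For fixed $J$, the scores $v_{j(1)},\dots,v_{j(J)}$ converge in law to independent copies of $V$.

Put $t=\sum_{i>J}s_i/N$. Given the permutation, the terms with $i>J$ in the first sum add to a centred normal vector that is independent of $Z_1,\dots,Z_J$. Its covariance matrix has mean $tI_d$ and entries of variance $O(1/J)$. The terms with $i>J$ in the second sum have total mean $t$ and variance at most $2/J$. Also $\mathrm E\|U^\top\varepsilon\|^2/N\le K^2/N$.

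Letting $N\to\infty$ and then $J\to\infty$ shows that $(U_1^\top\varepsilon,\|Q\varepsilon\|^2/N)$ converges in law to $(S,R^2)$. The portmanteau theorem completes the proof, since $\mathrm P(\|S\|^2=xR^2)=0$ when $w_0>0$. $\blacksquare$

### S4 Proof of Proposition 3

**Notation.** For $s>0$, put $a_i(s)=sw_i/(1+sw_i)$ and $\ell(a)=-\{\log(1-a)+a\}/2\ge a^2/4$. With sums over $i\ge1$, define
$$A(s)=sw_0+\sum a_i(s),\qquad b(s)=\sum a_i(s)^2,\qquad L(s)=\sum\ell(a_i(s)),$$
$$\Xi(s)=sw_0I+\sum a_i(s)V_iV_i^\top,\qquad G(s)=\mathrm Ee^{-sR^2/2}=e^{-A(s)/2-L(s)}.$$

Let $Y=\|S\|^2/x-R^2$, and write $\mathrm P_V$ for probability given the $V_i$. After tilting by $e^{-sR^2/2}$, the vector $\sqrt s\,S$ is normal with covariance $\Xi(s)$. The conditional transform of $Y$ is therefore
$$\varphi(s)=G(s)\det\{I-\Xi(s)/x\}^{-1/2},\tag{6}$$
provided that $\Xi(s)\prec xI$. The identity extends analytically off the real axis.

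**Step 1: a consequence of (C2).** There are $\gamma,\epsilon\in(0,1)$ such that
$$\log\mathrm E\exp[ta\{(\theta^\top V)^2-1\}]\le(1-\gamma)\ell(a)\qquad(0\le t\le\tfrac12+2\epsilon)\tag{7}$$
for all unit vectors $\theta$ and all $0\le a<1$.

To prove this, consider the ratio of the left side at $t=1/2$ to $\ell(a)$. It is less than 1 for $0<a<1$, because $M<1$. It extends continuously to $a=0$ with value $\{\mathrm E(\theta^\top V)^4-1\}/2<1$, and to $a=1$ with value 0. By compactness it is at most $1-2\gamma$ for some $\gamma>0$. The left side of (7) is nondecreasing in $t$, with derivative at most $Ca^2\le4C\ell(a)$. So (7) holds for small $\epsilon$.

**Step 2: a comparison lemma.** Suppose that $A$ attains the value $x$, and rescale $w$ so that $A(x)=x$. Write $a_i$, $b$ and $L$ for the values at $s=x$, and put
$$\Delta=\sum a_i(V_iV_i^\top-I),\qquad\Delta_\theta=\theta^\top\Delta\theta,\qquad\lambda=\max\{\lambda_{\max}(\Delta),0\}\le(K^2-1)x .$$
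Let $\mathrm E_\theta$ denote the uniform average over unit vectors.

**Lemma 1.** *Fix $\epsilon\in(0,1)$. There are $C$, $c_1$ and $x_1$, depending only on $d$, $K$ and $\epsilon$, such that for $x\ge x_1$ and $0<b\le c_1x$,*
$$\Big|\mathrm P_V(Y\ge0)-e^{-L}\,\mathrm E_\theta\bar F_d\Big(\frac{x^2}{x+\Delta_\theta}\Big)\Big|\le C\,\frac bx\,\bar F_d(x)\big\{1+e^{-L+(1/2+\epsilon)\lambda}\big\}.$$
*Condition (C2) is not needed here.*

*Proof.* The spherical average equals $\mathrm P_V(Y_0\ge0)$, where $Y_0=\zeta^\top(I+\Delta/x)\zeta/x-1$. Let $\varphi_0$ be the transform of $Y_0$.

Substitute $s=x(1+\eta)$. Since $a_i(s)=a_i(1+\eta)/(1+a_i\eta)$, we obtain
$$\varphi=e^{-x/2-L}g(\eta)\det(B/x)^{-1/2},\qquad\varphi_0=e^{-x/2}e^{-\eta x/2}\det(B_0/x)^{-1/2},$$
where
$$g(\eta)=e^{-\eta xw_0/2}\prod(1+a_i\eta)^{-1/2},\qquad B_0=xI-(1+\eta)(xI+\Delta),$$
$$B=B_0+\eta(1+\eta)\sum\frac{a_i^2V_iV_i^\top}{1+a_i\eta}.$$

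Use the contour $\eta=\eta_0+re^{\pm i\pi/4}$, with
$$1+\eta_0=\frac{x}{x+(1+\epsilon)\lambda+1}\ge\frac1{2K^2}.$$
Put $m=\lambda+1+rx$. On the contour, $|\eta|\le2m/x$, $|1+a_i\eta|\ge c$ and $1+r\le m$.

The eigenvalues of $B_0$ are $x-(1+\eta)\mu$ with $0\le\mu\le x+\lambda$. At $r=0$ they are at least $c(\lambda+1)$, and they are at least $x/2$ if $\mu<x/2$. Treating $\mu\ge x/2$ and $\mu<x/2$ separately gives $\|B_0^{-1}\|\le C(1+r)/m$. Hence
$$\|B_0^{-1}\|\,\|B-B_0\|\le C(1+r)^2\,b/x .$$
For small $c_1$, this is below $1/(2d)$ whenever $r\le r_1=(x/b)^{1/4}$. In particular $B$ is positive definite at $r=0$, so (2) applies to both $Y$ and $Y_0$.

Bernoulli's inequality gives $1+at\ge(1+t)^a$ for $t>-1$ and $0\le a\le1$. Since $xw_0+\sum a_i=x$, both $|g(\eta)|$ and $|e^{-\eta x/2}|$ are at most
$$(1+\operatorname{Re}\eta)^{-x/2}\le e^{\{(1+\epsilon)\lambda+1\}/2}(1+r/\sqrt2)^{-x/2}.$$
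The logarithms of these two functions differ by
$$\tfrac12\sum\{a_i\eta-\log(1+a_i\eta)\}=O(b|\eta|^2).$$
Also $|\det(B_0/x)|^{-1/2}\le C(xm)^{d/2}$. For $r\le r_1$ we conclude that
$$|\varphi-e^{-L}\varphi_0|\le C\frac bx\,x^{d/2}e^{-x/2}\,e^{-L+(1+\epsilon)\lambda/2}\,m^{2+d/2}(1+r/\sqrt2)^{-x/2}.$$
We have $|ds/s|\le C\,dr$, and for large $x$,
$$\int_0^\infty m^{2+d/2}(1+r/\sqrt2)^{-x/2}\,dr\le C(1+\lambda)^{2+d/2}/x .$$
Since $x^{d/2-1}e^{-x/2}\le C\bar F_d(x)$, this part of the contour contributes at most the second term in the lemma.

For $r\ge r_1$, we may assume $r_1\ge4$. Then $|\arg s|\ge c$, so the first product in (3) is bounded. Apply (3) with $W_l=w_l$ and rank $d$. Omitting the $d$ largest weights reduces $xw_0+\sum a_i$ by at most $d$. Bernoulli's inequality then gives
$$|\varphi|+|\varphi_0|\le Ce^{-x/2}(r/\sqrt2)^{-(x-d)/2}.$$
For large $x$, the integral of this bound against $dr/r$ over $r\ge r_1$ is at most
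$$Ce^{-x/2}r_1^{-4}2^{-x/2}\le C(b/x)\bar F_d(x).\qquad\blacksquare$$

**Step 3: the case of small $b/x$.** The tail of the $\chi_d$ distribution is decreasing and log-concave, and $t\mapsto x/\sqrt{x+t}$ is convex. So $t\mapsto\log\bar F_d\{x^2/(x+t)\}$ is concave. Its derivative at 0 is $t_x=f_d(x)/\bar F_d(x)$, which tends to $1/2$. By (7), for large $x$,
$$e^{-L}\,\mathrm E\,\mathrm E_\theta\bar F_d\Big(\frac{x^2}{x+\Delta_\theta}\Big)\le\bar F_d(x)\,e^{-L}\,\mathrm E_\theta\mathrm Ee^{t_x\Delta_\theta}\le\bar F_d(x)e^{-\gamma L}.$$

On a spherical cap of radius $(1+\|\Delta\|)^{-1}$ about a top eigenvector, we have $\Delta_\theta\ge\lambda_{\max}(\Delta)-2$. Thus
$$e^{(1/2+\epsilon)\lambda}\le1+C(1+\|\Delta\|)^{d-1}\,\mathrm E_\theta e^{(1/2+\epsilon)\Delta_\theta}.$$
By Hoeffding's inequality, $\mathrm E\|\Delta\|^q\le C_qb^{q/2}$ for every $q>0$. Hölder's inequality and (7) now give
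$$\mathrm Ee^{(1/2+\epsilon)\lambda}\le1+C(1+b)^{(d-1)/2}e^{(1-\gamma)L}\le Ce^{L},$$
where we used $b\le4L$. Lemma 1 therefore yields
$$\Pi_x(w)/\bar F_d(x)\le e^{-\gamma b/4}+Cb/x .$$
Since $1-e^{-\gamma b/4}\ge c\min(b,1)$, there is $c_2\in(0,\min(c_1,1)]$ such that the right side is less than 1 for all large $x$ and all $0<b\le c_2x$.

**Step 4: the remaining case.** Put $t_0=4K^2$ and $c_3=c_2/t_0^2$. Suppose first that some $s$ satisfies
$$A(s)\ge(x-1)/K^2\quad\text{and}\quad b(s)\le c_3x .$$
Then, for $x\ge2$,
$$A(t_0s)\ge t_0A(s)-t_0^2b(s)\ge x,\qquad b(t_0s)\le t_0^2b(s)\le c_2x .$$
Both $A$ and $b$ are increasing, so Step 3 applies.

Otherwise, $L(s)\ge c_3x/4$ whenever $A(s)\ge(x-1)/K^2$. Define $u_j$ by $G(u_j)=e^{-j}$, and let $\mathcal E_j$ be the event that $\lambda_{\max}\{\Xi(u_j)\}>x-1$. Since $\Xi(s)\preceq K^2A(s)I$, this event is empty unless $L(u_j)\ge c_3x/4$.

Take a net of the unit sphere with mesh $1/x$ and at most $Cx^{d-1}$ points. On $\mathcal E_j$, some $\theta$ in the net has $\theta^\top\Xi(u_j)\theta\ge x-2$, because $\Xi(u_j)\succeq0$. By (7),
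$$\mathrm E\exp\{\theta^\top\Xi(u_j)\theta/2\}\le e^{j-\gamma L(u_j)}.$$
Markov's inequality gives
$$\mathrm P(\mathcal E_j)\le Cx^{d-1}e^{j-x/2-\gamma c_3x/4}.$$

Outside $\mathcal E_j$, formula (6) gives $\mathrm P_V(Y\ge0)\le\varphi(u_j)\le x^{d/2}e^{-j}$. Splitting according to the first $j\le\lceil x\rceil$ for which $\mathcal E_j$ occurs, we obtain
$$\Pi_x(w)\le x^{d/2}\Big\{e^{-x}+\sum_{j=1}^{\lceil x\rceil}e^{1-j}\,\mathrm P(\mathcal E_j)\Big\}\le Cx^{2d}e^{-x/2}\big(e^{-x/2}+e^{-\gamma c_3x/4}\big).$$
This is less than $\bar F_d(x)$ for large $x$, uniformly in $w$. $\blacksquare$

### S5 Proof of Proposition 4

We keep the notation of S4, so that now $\Xi(s)=A(s)$.

If $A(\infty)\le x$, then $w_0=0$ and there are at most $x$ positive weights. By the Cauchy–Schwarz inequality, $\Pi_x(w)=0$.

Otherwise, collapse the contour in (2) onto the cut $\{s:A(s)\ge x\}$. This gives
$$\Pi_x(w)=\frac1\pi\int_{A(s)>x}G(s)\{A(s)/x-1\}^{-1/2}\,\frac{ds}s .$$
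Since $dG=-\tfrac12AG\,ds/s$, we may take $A$ as the variable of integration:
$$\Pi_x(w)=\frac{2\sqrt x}\pi\int_x^\infty\frac{-dG}{A\sqrt{A-x}}.$$

Write $G=e^{-A/2}\{1-A^2H(A)\}$, where $H=(1-e^{-L})/A^2>0$. For $A\ge A(\infty)$ put $H=A^{-2}$, which extends $H$ continuously. When all $w_i$ with $i\ge1$ vanish, we have $H=0$ and the integral equals $\bar F_1(x)$. With $q(A)=e^{-A/2}(A-x)^{-1/2}$, it follows that
$$\Pi_x(w)-\bar F_1(x)=\frac{\sqrt x}\pi\int_x^\infty q(A)\{(4-A)H\,dA+2A\,dH\}.\tag{8}$$

We claim that $H$ is nonincreasing for $A\ge3$. Put $\omega=b/A\in(0,1)$. Then $dL/dA=\omega/\{2(1-\omega)\}$, so the claim is equivalent to
$$e^L-1\ge\frac{A\omega}{4(1-\omega)}.\tag{9}$$

Apply Jensen's inequality to the convex function $\ell(a)/a$, with weights $a_i/A$ at $a_i$ and weight $sw_0/A$ at 0. It gives $L\ge Ay$, where $y=\ell(\omega)/\omega$. Since $(e^{Ay}-1)/A$ increases in $A$, it suffices to show that $e^{3y}\ge(1-\omega/4)/(1-\omega)$. This holds term by term:
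$$3y=\sum_{j\ge1}\frac{3\,\omega^j}{2(j+1)}\ge\sum_{j\ge1}\frac{1-4^{-j}}j\,\omega^j=\log\frac{1-\omega/4}{1-\omega}.$$
Thus (9) holds.

Put $J(A)=\int_A^\infty(4-u)q(u)\,du$. After integration by parts, the integral in (8) equals
$$J(x)H(x)+\int_x^\infty\{J(A)+2Aq(A)\}\,dH .$$
Here $J(x)=\sqrt{2\pi}\,e^{-x/2}(3-x)<0$. The function $J+2Aq$ tends to 0 at infinity and has derivative $-q\{2+A/(A-x)\}<0$, so it is positive. Since $dH\le0$, the expression (8) is strictly negative. $\blacksquare$

### S6 Proofs of the theorems and the corollary

**Theorem 1(i) and the first part of Theorem 2.** Under (C2),
$$\mathrm E\|V\|^4=\tfrac13d(d+2)\,\mathrm E_\theta\mathrm E(\theta^\top V)^4<d(d+2).$$
Take $x>\max(x_0,d+2)$ for Theorem 1, and $x>3$ for Theorem 2. The limit in Proposition 1 is then negative.

Suppose that for infinitely many $N$ some $s$ has $h>0$ and $\pi_N(s)\ge\alpha$. Pass to a subsequence along which every $s_i/N$ converges, to $w_i$ say.

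- If $w_1=0$, then $h\to0$, which contradicts Proposition 1.
- If $w_1>0$, then Proposition 2, together with Proposition 3 or 4, gives $\limsup\pi_N(s)<\alpha$, which is again a contradiction.

Hence for all large $N$ we have $\pi_N(s)<\alpha$ whenever $h>0$. Averaging over the latent scales proves the assertions.

**The second part of Theorem 2.** For variances in $\{1,2\}$ we have $h\le C/N$, and $h>0$ with positive probability. For $x<3$ the limit in Proposition 1 is positive. So for large $N$, $\pi_N(s)>\alpha$ at every such $s$ with $h>0$.

**Theorem 1(ii).** Fix $a$ such that $M(\theta,a)>1$ for some $\theta$. By continuity in $\theta$, we can fix $\mu$ so large that
$$\mathrm E_\theta\exp[\mu\{M(\theta,a)-1\}]>1 .$$
Put $\beta=a/(1-a)$. Let the $\sigma_i^2$ be i.i.d., equal to $N\beta/x$ with probability $\mu/N$ and to 1 otherwise.

The number of large variances converges in law to a Poisson variable $J$ with mean $\mu$. Let $w^{(J)}$ have $w_0=1$ and exactly $J$ further positive weights, each equal to $\beta/x$. By Proposition 2 and Fatou's lemma, the lower limit of the size as $N\to\infty$ is at least $\mathrm E\,\Pi_x(w^{(J)})$.

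Now fix $J\ge1$ and let $x\to\infty$. The solution of $A(s)=x$ is $s=x-O(1)$. So in Lemma 1 each nonzero $a_i$ tends to $a$, and $b$ and $\Delta$ stay bounded. Also $\bar F_d\{x^2/(x+t)\}/\bar F_d(x)\to e^{t/2}$, uniformly for bounded $t$. Hence
$$\Pi_x(w^{(J)})/\bar F_d(x)\to\mathrm E_\theta M(\theta,a)^J,$$
and this also holds for $J=0$. A second use of Fatou's lemma gives
$$\liminf_{x\to\infty}\frac{\mathrm E\,\Pi_x(w^{(J)})}{\bar F_d(x)}\ge\mathrm E_\theta\exp[\mu\{M(\theta,a)-1\}]>1 .$$
This proves the assertion.

**Corollary 1.** The one-way layout satisfies (C1) with a suitable choice of basis. The variables $\xi=\theta^\top V$ are exactly the functions of a random group label that have mean 0 and variance 1. Part (iii) follows from Theorem 2.

If $p_j<p_*$, the standardized indicator of group $j$ has fourth moment $\kappa(p_j)>3$. Then $M(\theta,a)>1$ for small $a$, and (ii) follows from Theorem 1(ii).

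Now let $\min p_j>p_*$. Let $t$ be a value of $\xi$ of largest modulus, taken on a group of probability $p$. We may assume $t>0$. Then
$$t^2\le(1-p)/p<2+\sqrt3<5 .$$
We first show that $\mathrm E\xi^4<3$.

If $t^2\le3$, then $\mathrm E\xi^4\le3$. Equality would require the values $\pm\sqrt3$ to have probability $1/6<p_*$ each, which is impossible.

If $t^2>3$, then $p<1/4$. Outside that group, write $\xi=-\mu+\eta$ with $\mu=pt/(1-p)$, and put $\eta=0$ on the group. Then $\mathrm E\eta=0$ and
$$v=\mathrm E\eta^2=1-\frac{pt^2}{1-p}<1-\frac{3p_*}{1-p_*}=3\sqrt3-5<\frac15 .$$
Every group has probability greater than $1/5$, so $|\eta|<1$. Also $\mu^2=(1-v)p/(1-p)<1/3$. Therefore
$$\mathrm E\xi^4=(1-v)^2\kappa(p)+6\mu^2v-4\mu\,\mathrm E\eta^3+\mathrm E\eta^4<3(1-v)^2+5.4\,v\le3 .$$

Finally, for $j\ge2$,
$$\mathrm E\xi^{2j}<3\cdot5^{\,j-2}\le(2j-1)!!.$$
Expanding the exponential gives $\mathrm Ee^{a\xi^2/2}<(1-a)^{-1/2}$ for $0<a<1$. Thus (C2) holds, and (i) follows from Theorem 1(i). $\blacksquare$
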